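\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\1{{\bf 1}}
\def\RR{{\mathcal R}}
\def\HH{{\mathcal H}}
\def\Var{\mathrm{Var}}
\def\oP{\overline{\Phi}}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\title{\Large\bf On Fuchsian additive functionals of arbitrary L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_t=\sum_{s\le t}F(X_{s-},X_s)$, where $F\ge0$ satisfies a Fuchsian condition. Vondra\v cek and Wagner proved that if $A_\infty$ is almost surely finite, then its mean is bounded in the starting point, provided that $X$ is a subordinate Brownian motion with a complete Bernstein exponent satisfying global scaling. We show that their theorem holds for every subordinate Brownian motion, and for every isotropic L\'evy process in dimension $d\ge2$. For an arbitrary genuinely $d$-dimensional L\'evy process with $d\ge3$ we prove that the variance of $A_t$ is at most a constant times its mean. Hence either $\E_xA_\infty<\infty$, or $A_t/\E_xA_t\to1$ almost surely. Examples show that for general L\'evy processes the restriction $d\ge3$ is necessary, and that the mean can be finite everywhere without being bounded.
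\end{abstract}

\section{Introduction}\label{s:intro}

Let $X=(X_t,\P_x)$ be a L\'evy process in $\R^d$, let $F:\R^d\times\R^d\to[0,\infty)$ be a bounded Borel function vanishing on the diagonal, and put
$$
A_t=A^F_t:=\sum_{0<s\le t}F(X_{s-},X_s).
$$
In general $A_\infty$ can be almost surely finite and still have infinite mean. For transient isotropic stable processes, Schilling and Vondra\v cek \cite[Theorem 4.15]{SV} excluded this under a Fuchsian decay condition on $F$, analogous to the one used for diffusions by Ben-Ari and Pinsky \cite{BP}. Vondra\v cek and Wagner \cite[Theorem 1.1]{VW} treated subordinate Brownian motions whose Laplace exponent $\phi$ is a complete Bernstein function with
\begin{equation}\label{e:scaling}
a_1\lambda^{\delta_1}\le\frac{\phi(\lambda r)}{\phi(r)}\le a_2\lambda^{\delta_2},\qquad \lambda\ge1,\ r>0,
\end{equation}
for some $a_1,a_2>0$ and $0<\delta_1\le\delta_2<1\wedge\frac d2$. They proved that if $F$ is symmetric and Fuchsian, and $\P_x(A_\infty<\infty)=1$ for all $x$, then $\sup_x\E_xA_\infty<\infty$. The proofs in \cite{SV,VW} use a scale invariant Harnack inequality, and thus need precise kernel estimates.

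In this paper we determine what is true when the assumptions on the process are dropped. Write $\E_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, let $\nu$ be the L\'evy measure, and let $\mu_t$ be the law of $X_t$ under $\P_0$. Throughout, $X$ is \emph{genuinely $d$-dimensional}, meaning that under $\P_0$ it is not confined to a proper linear subspace. Then
$$
\psi^*(\xi):=\sup_{|\lambda|\le1}|\psi(\lambda\xi)|
$$
is continuous, and positive for $\xi\ne0$. We choose the unit of time so that $\min_{|\xi|=1}\psi^*(\xi)=1$. Define $\Phi(0):=0$ and
\begin{equation}\label{e:Phi}
\Phi(x):=\sup\Big\{\frac1{\psi^*(\xi)}:\ |\xi\cdot x|\ge1\Big\},\quad x\neq 0,\qquad\qquad \oP:=1\vee\Phi .
\end{equation}
Our condition on $F$ is that for some $C>0$ and $\beta>1$,
\begin{equation}\label{e:fuchsian}
0\le F(x,y)\le C\,\frac{\Phi(x-y)^\beta}{1+\Phi(x)^\beta+\Phi(y)^\beta},\qquad x,y\in\R^d .
\end{equation}
Symmetry of $F$ is not required, and the unit of time affects only the value of $C$.

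For a subordinate Brownian motion $\psi(\xi)=\phi(|\xi|^2)$, so $\Phi(x)=1/\phi(|x|^{-2})$ and \eqref{e:fuchsian} is exactly the Fuchsian condition of \cite{VW}. In general $\Phi$ records anisotropy and drift. For independent symmetric $\alpha_i$-stable coordinates $\Phi(x)\asymp\sum_i|x_i|^{\alpha_i}$, and for Brownian motion with drift along the first axis $\oP(x)\asymp1+|x_1|+\sum_{i\ge2}x_i^2$.

Our main result makes no further assumption on $X$.

\begin{thm}\label{t:main}
Let $d\ge3$ and let $F$ satisfy \eqref{e:fuchsian}. There is a constant $c=c(d,\beta,C)$ such that
\begin{equation}\label{e:var}
\Var_x(A_t)\le c\,\E_xA_t,\qquad x\in\R^d,\ t>0 .
\end{equation}
For each $x\in\R^d$, either $\E_xA_\infty<\infty$, or
$$
\lim_{t\to\infty}\frac{A_t}{\E_xA_t}=1\qquad\P_x\text{-a.s.}
$$
In particular, $\P_x(A_\infty<\infty)>0$ implies $\E_xA_\infty<\infty$.
\end{thm}

To obtain a bound that is uniform in $x$, and to reach dimensions one and two, we need to compare different starting points.

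\begin{defn}\label{d:coupling}
The process $X$ satisfies the \emph{coupling condition} if there are $M>0$ and $\eps\in(0,1)$ such that for every $x\in\R^d$,
$$
\big(\mu_t\wedge(\delta_x*\mu_t)\big)(\R^d)\ge\eps\qquad\text{for } t=M\oP(x).
$$
\end{defn}

\begin{thm}\label{t:uniform}
\begin{itemize}
\item[(a)] Assume that $X$ satisfies the coupling condition and, if $d\le2$, that $X$ is symmetric. Let $F$ satisfy \eqref{e:fuchsian}. There is $c=c(d,\beta,C,M,\eps)$ such that
\begin{equation}\label{e:compare}
\sup_{y\in\R^d}\E_yA_t\le\E_xA_t+c\,\oP(x),\qquad x\in\R^d,\ t>0 .
\end{equation}
If $\P_x(A_\infty<\infty)>0$ for a single $x$, then $\sup_{y\in\R^d}\E_yA_\infty<\infty$.
\item[(b)] The coupling condition holds, with $M$ and $\eps$ depending only on $d$, if $d\ge2$ and $X$ is isotropic, or if $d=1$ and $X$ is symmetric and unimodal. It also holds for every strictly stable process that has transition densities.
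\end{itemize}
\end{thm}

Here unimodal means that each $\mu_t$, apart from a possible atom at $0$, has a density that is non-increasing in $|x|$. Every subordinate Brownian motion is isotropic and unimodal. Thus \cite[Theorem 1.1]{VW} is true for all non-zero Bernstein functions $\phi$ and all $d\ge1$, without completeness and without either inequality in \eqref{e:scaling}.

The next theorem shows that the restriction $d\ge3$ in Theorem \ref{t:main} is sharp. It also shows that the coupling condition cannot be omitted from Theorem \ref{t:uniform}(a) in any dimension. We do not claim that this condition is necessary for each individual process.

\begin{thm}\label{t:examples}
In each of the following cases there exist a transient symmetric L\'evy process in $\R^d$ with smooth, strictly positive transition densities, and a symmetric function $F$ that satisfies \eqref{e:fuchsian} for every $\beta>1$ (with $C$ depending on $\beta$), having the stated property.
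\begin{itemize}
\item[(a)] For $d\in\{1,2\}$: $\P_x(A_\infty<\infty)=1$ and $\E_xA_\infty=\infty$ for all $x\in\R^d$.
\item[(b)] For every $d\ge1$: $\E_xA_\infty<\infty$ for all $x\in\R^d$, but $\sup_x\E_xA_\infty=\infty$.
\end{itemize}
\end{thm}

As in \cite{SV,VW}, these results apply to purely discontinuous Girsanov transforms. Realize $X$ on the Skorokhod space. Let $F$ be a real Borel function such that $\inf F>-1$ and $F^2$ satisfies \eqref{e:fuchsian}. Let $L$ be the stochastic exponential of the compensated sum of the jumps $F(X_{s-},X_s)$, and let $\wt\P_x$ be the measure with density process $L$ relative to $\P_x$. Denote the relative entropy by $\HH(\P_x;\wt\P_x)$. The following extends the entropy assertion of \cite[Theorem 1.5(a)]{VW}.

\begin{corollary}\label{c:entropy}
If $d\ge3$, then for each $x$ either $\wt\P_x\perp\P_x$ or $\HH(\P_x;\wt\P_x)<\infty$. If $X$ is as in Theorem \ref{t:uniform}(a), then either $\wt\P_x\perp\P_x$ for all $x$, or $\sup_x\HH(\P_x;\wt\P_x)<\infty$.
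\end{corollary}

The proofs use no Harnack inequality. The key step is Proposition \ref{p:morrey}, a variance bound valid for every L\'evy process under a condition of Fefferman--Phong type, cf.~\cite{F}. It is proved in Section \ref{s:estimates}, along with the concentration estimate that verifies its hypothesis. Sections \ref{s:main}--\ref{s:entropy} contain the proofs of the four results above.

We close with some related work on perpetual integrals $\int_0^\infty h(X_t)\,dt$. D\"oring and Kyprianou \cite{DK} gave an integral test for a class of real L\'evy processes with local times. Kolb and Savov \cite{KS}, for real L\'evy processes drifting to infinity, and Baguley, D\"oring and Kyprianou \cite{BDK}, for standard Markov processes, characterized finiteness by integrability of $h$ against the potential measure outside \emph{some} transient or avoidable set. Our theorems say that for Fuchsian functionals no exceptional set is needed. Shiozawa and Takeda \cite[Theorem 3.4]{ST} derive almost sure divergence from an infinite mean for continuous additive functionals of a class of symmetric strong Feller processes. They assume decay of a potential weighted by $\E_xe^{-A_\infty}$, and verify this in rotation invariant examples.

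\section{Concentration and variance estimates}\label{s:estimates}

We write $P_tf(x)=\E_xf(X_t)$, $\B$ for the closed unit ball, $|E|$ for Lebesgue measure, and $\|\cdot\|$ for the total variation norm. In this section the constants $c,c_1,c_2,\dots$ depend only on $d$, unless stated otherwise. For $s>0$ let
$$
D_s:=\{\xi:\psi^*(\xi)<1/s\},\qquad K_s:=\{x:\Phi(x)\le s\}.
$$
By our normalization, $D_s\subset\B$ for $s\ge1$.

If $D$ is a bounded open neighborhood of $0$, a \emph{maximal basis} for $D$ is a choice of $\xi_1,\dots,\xi_d\in\overline D$ that maximizes $|\det(\xi_1,\dots,\xi_d)|$. By Cramer's rule, the coordinates of any point of $D$ in this basis lie in $[-1,1]$.

Part (b) of the first lemma is an anisotropic version of a standard estimate, cf.~\cite{P}.

\begin{lemma}\label{l:gauge}
(a) The set $K_s$ is compact, convex and symmetric, $2K_s\subset K_{4s}$, and $\B\subset K_1$. In particular $\Phi$ is finite and even, and
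\begin{equation}\label{e:triangle}
\Phi(x+y)\le4\big(\Phi(x)\vee\Phi(y)\big).
\end{equation}
(b) For all $s,t>0$ we have $\nu(K_s^c)\le c/s$ and $\mu_t(K_s^c)\le ct/s$.
\end{lemma}

\begin{proof}
(a) By \eqref{e:Phi}, $x\in K_s$ if and only if $|\xi\cdot x|<1$ for all $\xi\in D_s$. Since $D_s$ is an open neighborhood of $0$,
\begin{equation}\label{e:polar}
K_s=\{x:\ |\xi\cdot x|\le1\text{ for all }\xi\in D_s\},
\end{equation}
and this set is compact, convex and symmetric. The function $\sqrt{|\psi|}$ is subadditive, so $\psi^*(2\xi)\le4\psi^*(\xi)$. Hence $2D_{4s}\subset D_s$ and $K_s+K_s=2K_s\subset K_{4s}$. Finally, $D_1\subset\B$ gives $\B\subset K_1$.

(b) Let $\xi_1,\dots,\xi_d$ be a maximal basis for $D=D_s\cap\{|\xi|<N\}$. If $|\xi\cdot z|>1$ for some $\xi\in D$, then $|\xi_i\cdot z|>1/d$ for some $i$, and therefore
$$
\sum_{i=1}^d\int_0^1\big(1-\cos(\lambda\xi_i\cdot z)\big)\,d\lambda\ge c_1>0 .
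$$
The $\nu$-integral of the left side is at most $\sum_i\psi^*(\xi_i)\le d/s$. Its $\mu_t$-integral is at most $td/s$, because $|1-e^{-t\psi}|\le t|\psi|$. Apply Markov's inequality, let $N\to\infty$, and use \eqref{e:polar}.
\end{proof}

The next estimate is in the spirit of Hal\'asz \cite{H}: a lower bound on the spread of every projection yields $d$-dimensional decay. We prove the form that we need.

\begin{lemma}\label{l:halasz}
Let $\chi$ be the characteristic exponent of a symmetric L\'evy process in $\R^d$. If $\sup_{|\lambda|\le1}\chi(\lambda e)\ge1$ for every unit vector $e$, then
$$
\int_\B \exp(-t\chi(\theta))\,d\theta\le c\,t^{-d/2},\qquad t>0 .
$$
\end{lemma}

\begin{proof}
Write $\chi(\xi)=\xi\cdot\Sigma\xi+\int(1-\cos\xi\cdot z)\,\nu_\chi(dz)$. We first show that for every unit vector $e$ there is a probability measure $\varpi_e$ on $\{z:e\cdot z\ne0\}$ with
\begin{equation}\label{e:minorant}
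\chi(\xi)\ge\frac13\int\frac{1-\cos\xi\cdot z}{1\wedge(e\cdot z)^2}\,\varpi_e(dz),\qquad\xi\in\R^d .
\end{equation}
Let $J=\int(1\wedge(e\cdot z)^2)\,\nu_\chi(dz)$. By assumption $e\cdot\Sigma e+2J\ge1$. If $J\ge1/3$, take $\varpi_e(dz)=J^{-1}(1\wedge(e\cdot z)^2)\,\nu_\chi(dz)$. Otherwise $e\cdot\Sigma e\ge1/3$, and we take the unit mass at $z_0=\Sigma e/(e\cdot\Sigma e)$. Indeed, $e\cdot z_0=1$, and $\xi\cdot\Sigma\xi\ge(e\cdot\Sigma e)(\xi\cdot z_0)^2$ by the Cauchy--Schwarz inequality.

An interval of length $2a$ is covered by at most $1+a$ periods of the cosine. Hence for $a>0$ and $b\in\R$,
\begin{equation}\label{e:one-dim}
\int_{-1}^1\exp\Big(-\frac{t(1-\cos(av+b))}{3(1\wedge a^2)}\Big)dv
\le\frac{1+a}a\int_{-\pi}^\pi\exp\Big(-\frac{2tw^2}{3\pi^2(1\wedge a^2)}\Big)dw\le\frac{c_1}{\sqrt t}.
\end{equation}
We prove by induction on $k$ that for every $k$-dimensional subspace $H$ and every $\eta\in\R^d$,
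\begin{equation}\label{e:induction}
\int_{H\cap\B}\exp\big(-kt\chi(\eta+\theta)\big)\,d\theta\le(c_1/\sqrt t)^k .
\end{equation}
The case $k=0$ is trivial. For $k\ge1$ choose a unit vector $e\in H$. By \eqref{e:minorant} and Jensen's inequality, the integral in \eqref{e:induction} is at most the $\varpi_e$-average over $z$ of
$$
I(z):=\int_{H\cap\B}\exp\Big(-\frac{t(1-\cos((\eta+\theta)\cdot z))}{3(1\wedge(e\cdot z)^2)}\Big)\exp\big(-(k-1)t\chi(\eta+\theta)\big)\,d\theta .
$$
Fix $z$ and write its orthogonal projection on $H$ as $ae'$, where $|e'|=1$ and $a\ge|e\cdot z|>0$. Decompose $\theta=ve'+\theta'$ with $\theta'\in H\cap(e')^\perp$. The first factor in $I(z)$ is at most the integrand on the left of \eqref{e:one-dim} with $b=\eta\cdot z$, which does not involve $\theta'$. Integrate in $\theta'$ using the induction hypothesis with $\eta+ve'$ in place of $\eta$, and then in $v$. This gives $I(z)\le(c_1/\sqrt t)^k$ and proves \eqref{e:induction}. The lemma is the case $k=d$, $\eta=0$, with $t/d$ in place of $t$.
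\end{proof}

A drift does not spread $\mu_t$ out, but it does spread out a time average of these laws. We therefore introduce the Markov kernels
$$
R_tf:=\int_0^\infty ue^{-u}P_{tu}f\,du,\qquad t>0 .
$$

\begin{prop}\label{p:concentration}
Let $s\ge1$, $t>0$ and $x\in\R^d$.
\begin{itemize}
\item[(a)] If $X$ is symmetric, then $P_t\1_{K_s}(x)\le c(s/t)^{d/2}$.
\item[(b)] If $d\ge3$, then $R_t\1_{K_s}(x)\le c(s/t)^{5/4}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be a maximal basis for $D_s$, and set $\Lambda\theta:=2\sqrt d\sum_i\theta_i\xi_i$. If $|e|=1$, then some coordinate of $\Lambda e$ in this basis has modulus at least $2$. Thus $\Lambda e\notin D_s$, that is,
\begin{equation}\label{e:normalized}
s\psi^*(\Lambda e)\ge1,\qquad|e|=1 .
\end{equation}
Also $|\Lambda^Ty|\le2d$ for $y\in K_s$, by \eqref{e:polar}. Esseen's inequality \cite{E} says that the probability that a random vector in $\R^d$ lies in a given ball of radius $2d$ is at most $c_1$ times the integral over $\B$ of the modulus of its characteristic function. Applied to $\Lambda^TY$, where $Y$ is any random vector, it gives
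\begin{equation}\label{e:esseen}
\P(x+Y\in K_s)\le c_1\int_\B\big|\E e^{i(\Lambda\theta)\cdot Y}\big|\,d\theta .
\end{equation}

(a) Use \eqref{e:esseen} with $Y\sim\mu_t$, and Lemma \ref{l:halasz} with $\chi(\theta)=s\psi(\Lambda\theta)$.

(b) Put $q(\theta)=s|\psi(\Lambda\theta)|$ and $\chi(\theta)=4\,\mathrm{Re}\big[(s\psi(\Lambda\theta))^{5/6}\big]$, with the principal branch of the power. By subordination \cite[Theorem 30.1]{Sa}, $\psi^{5/6}$ is a characteristic exponent, so $\chi$ is the exponent of a symmetric L\'evy process. Since $\mathrm{Re}\,\psi\ge0$ and $\cos(5\pi/12)>1/4$, we have $q^{5/6}\le\chi\le4q^{5/6}$. By \eqref{e:normalized}, Lemma \ref{l:halasz} applies. For $0<v\le1$ it gives
$$
|\{\theta\in\B:q(\theta)\le v\}|\le e^4\int_\B\exp\big(-v^{-5/6}\chi(\theta)\big)\,d\theta\le c_2v^{5d/12}\le c_2v^{5/4}.
$$
After increasing $c_2$, the bound $c_2v^{5/4}$ holds for $v>1$ as well.

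The characteristic function of $R_t(0,\cdot)$ is $(1+t\psi)^{-2}$, and its modulus is at most $(1+t^2|\psi|^2)^{-1}$. By \eqref{e:esseen},
\begin{align*}
R_t\1_{K_s}(x)&\le c_1\int_\B\frac{d\theta}{1+(tq(\theta)/s)^2}\\
&=c_1\int_0^\infty|\{\theta\in\B:q(\theta)\le vs/t\}|\,\frac{2v\,dv}{(1+v^2)^2}\le c_3(s/t)^{5/4}.\qedhere
\end{align*}
\end{proof}

We turn to the variance. The remaining two results of this section hold for every L\'evy process. On $(0,\infty)\times\R^d$ consider the measure $m(dr,dy)=dr\,\mu_r(dy)$ and the Markov kernels
$$
\RR_sf(r,y):=\int_0^\infty ue^{-u}\,\E_yf(r+su,X_{su})\,du,\qquad s>0 .
$$
By the Markov property, for $g\ge0$,
\begin{equation}\label{e:excessive}
\int\RR_sg\,dm=\int_0^\infty ue^{-u}\int_{su}^\infty\E_0g(t,X_t)\,dt\,du\le\int g\,dm .
\end{equation}
The power series in the next proof is a finite-dimensional form of It\^o's chaos expansion \cite{I}. The underlying decorrelation of distant time scales is the one expressed by the theorem of Dembo, Kagan and Shepp \cite{DKS} on the maximal correlation of partial sums.

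\begin{lemma}\label{l:square}
If $f\in L^2(m)$ vanishes outside $(0,T)\times\R^d$ for some $T<\infty$, then
\begin{equation}\label{e:square}
\Var_0\Big(\int_0^\infty f(t,X_t)\,dt\Big)\le36\int_0^\infty\!\!\int|\RR_sf|^2\,dm\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We allow complex $f$, with $\Var(Y)=\E|Y-\E Y|^2$. The left side of \eqref{e:square} is at most $T\int|f|^2dm$. By the Cauchy--Schwarz inequality $|\RR_sf|^2\le(1\wedge T^2s^{-2})\,\RR_s|f|^2$, so by \eqref{e:excessive} the right side is at most $72T\int|f|^2dm$. Both sides are therefore continuous quadratic forms on $L^2((0,T)\times\R^d,m)$. It suffices to treat
$$
f(t,y)=\sum_{j=1}^Na_j(t)\,e^{i\xi_j\cdot y+t\psi(\xi_j)},\qquad a_j\in C_c((0,T);\mathbb C),\quad\xi_j\in\R^d,
$$
since such functions are dense by uniqueness of Fourier transforms.

Under $\P_0$ the processes $Y^j_t=e^{i\xi_j\cdot X_t+t\psi(\xi_j)}$ are martingales with mean one, and
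$$
\E_0\big[Y^j_t\overline{Y^k_{t'}}\big]=e^{(t\wedge t')\kappa_{jk}},\qquad\kappa_{jk}:=\psi(\xi_j)+\overline{\psi(\xi_k)}-\psi(\xi_j-\xi_k).
$$
The matrix $(\kappa_{jk})$ is positive semidefinite, being the limit as $t\downarrow0$ of $t^{-1}$ times the covariance matrix of $(Y_t^j)_j$. By the Schur product theorem,
$$
\langle v,w\rangle_n:=\frac1{n!}\sum_{j,k}(\kappa_{jk})^n\,v_j\overline{w_k},\qquad n\ge0,
$$
are positive semidefinite Hermitian forms on $\mathbb C^N$. Denote their seminorms by $|\cdot|_n$, and let $a=(a_1,\dots,a_N)$. We have
$$
f(t,X_t)=\sum_ja_j(t)Y_t^j,\qquad\RR_sf(r,X_r)=\sum_j\Big(\int_0^\infty ue^{-u}a_j(r+su)\,du\Big)Y^j_r .
$$
Expanding the exponential and writing $(t\wedge t')^n=\int_0^{t\wedge t'}nr^{n-1}dr$, we get
\begin{align*}
\Var_0\Big(\int_0^\infty f(t,X_t)\,dt\Big)&=\sum_{n\ge1}\int_0^\infty nr^{n-1}\Big|\int_r^\infty a(t)\,dt\Big|_n^2\,dr,\\
\int|\RR_sf|^2\,dm&=\sum_{n\ge0}\int_0^\infty r^n\Big|\int_0^\infty ue^{-u}a(r+su)\,du\Big|_n^2\,dr .
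\end{align*}
We compare term by term. After diagonalizing $\langle\cdot,\cdot\rangle_n$ and substituting $t=rv$ and $s=r\sigma$, it remains to show that for $n\ge1$ and scalar $b\in C_c(0,\infty)$,
\begin{multline}\label{e:hardy}
n\int_0^\infty r^{n+1}\Big|\int_1^\infty b(rv)\,dv\Big|^2dr\\
\le36\int_0^\infty\!\!\int_0^\infty r^{n+1}\Big|\int_0^\infty ue^{-u}\,b\big(r(1+\sigma u)\big)\,du\Big|^2dr\,d\sigma .
\end{multline}
Let $\wt b(z)=\int_0^\infty r^{z-1}b(r)\,dr$ be the Mellin transform on the line $z=1+\frac n2+i\tau$. Plancherel's formula reads $\int_0^\infty r^{n+1}|b(r)|^2dr=\frac1{2\pi}\int_\R|\wt b(z)|^2d\tau$. The two innermost integrals in \eqref{e:hardy}, as functions of $r$, have the Mellin transforms $\wt b(z)/(z-1)$ and $k_\sigma(z)\wt b(z)$, where
$$
k_\sigma(z)=\int_0^\infty ue^{-u}(1+\sigma u)^{-z}\,du .
$$
From $|(1+\sigma u)^{-z}-1|\le|z|\sigma u$ we get $|k_\sigma(z)|\ge1-2|z|\sigma$, and so $\int_0^\infty|k_\sigma(z)|^2d\sigma\ge1/(6|z|)$. Moreover $|z-1|\ge n/2\ge1/2$, which implies $|z|\le3|z-1|$. Therefore
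$$
\frac n{|z-1|^2}\le\frac2{|z-1|}\le\frac6{|z|}\le36\int_0^\infty|k_\sigma(z)|^2\,d\sigma .
$$
Multiplying by $|\wt b(z)|^2$ and integrating in $\tau$ proves \eqref{e:hardy}.
\end{proof}

\begin{prop}\label{p:morrey}
Let $h\ge0$ be a bounded Borel function. Suppose that for some $p>1$ and $\gamma>0$,
\begin{equation}\label{e:morrey}
R_s(h^p)(y)\le(\gamma/s)^p,\qquad s>0,\ y\in\R^d .
\end{equation}
Then for all $x\in\R^d$ and $T>0$,
$$
\Var_x\Big(\int_0^Th(X_t)\,dt\Big)\le\frac{72\,p\,\gamma}{p-1}\;\E_x\int_0^Th(X_t)\,dt .
$$
\end{prop}

\begin{proof}
Condition \eqref{e:morrey} is invariant under translations of $h$, so we may take $x=0$. Let $f(t,y)=h(y)\1_{\{t<T\}}$ and $g_s=sf/\gamma$. Then $\RR_s(g_s^p)\le1$. Put $\vartheta(v)=v\wedge v^{1-p}$ and $\vartheta(0)=0$, so that
$$
v^2=v\vartheta(v)\,(1\vee v^p),\qquad\int_0^\infty\vartheta(v)\,\frac{dv}v=\frac p{p-1}.
$$
By the Cauchy--Schwarz inequality,
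$$
(\RR_sg_s)^2\le\RR_s\big(g_s\vartheta(g_s)\big)\,\RR_s(1\vee g_s^p)\le2\,\RR_s\big(g_s\vartheta(g_s)\big).
$$
This says that $(\RR_sf)^2\le2\gamma s^{-1}\RR_s\big(f\vartheta(sf/\gamma)\big)$. By \eqref{e:excessive} and Tonelli's theorem,
$$
\int_0^\infty\!\!\int(\RR_sf)^2\,dm\,ds\le2\gamma\int f\int_0^\infty\vartheta(sf/\gamma)\,\frac{ds}s\,dm=\frac{2p\gamma}{p-1}\int f\,dm .
$$
Now apply Lemma \ref{l:square}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We first pass from $A$ to its compensator. Set
$$
h(x):=\int_{\R^d}F(x,x+z)\,\nu(dz),\qquad B_t:=\int_0^th(X_s)\,ds .
$$

\begin{lemma}\label{l:rate}
Let $d\ge1$ and let $F$ satisfy \eqref{e:fuchsian}. Then $F\le4^\beta C$, and $h\le c/\oP$ with $c=c(d,\beta,C)$. Moreover,
\begin{equation}\label{e:compensator}
\E_xA_t=\E_xB_t,\qquad\E_x(A_t-B_t)^2\le4^\beta C\,\E_xA_t .
\end{equation}
\end{lemma}

\begin{proof}
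By \eqref{e:fuchsian} and \eqref{e:triangle}, $F(x,x+z)\le C\big(4\wedge(\Phi(z)/\oP(x))\big)^\beta$. Lemma \ref{l:gauge}(b) gives
$$
h(x)\le C\int_0^4\beta v^{\beta-1}\,\nu\big(\{z:\Phi(z)>v\oP(x)\}\big)\,dv\le\frac{c_1C\beta}{\oP(x)}\int_0^4v^{\beta-2}\,dv ,
$$
and the last integral is finite. The process $A-B$ is the integral of $F(X_{s-},X_{s-}+z)$ against the compensated jump measure of $X$. At time $t$ it has mean zero and second moment $\E_x\int_0^t\int F(X_s,X_s+z)^2\,\nu(dz)\,ds$. This gives \eqref{e:compensator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $p=9/8$. Since $\oP^{\,-p}=\int_1^\infty ps^{-p-1}\1_{K_s}\,ds$, Proposition \ref{p:concentration}(b) yields
$$
R_t\big(\oP^{\,-p}\big)\le\int_0^\infty ps^{-p-1}\big(1\wedge c_1(s/t)^{5/4}\big)\,ds=c_2t^{-p}.
$$
By Lemma \ref{l:rate}, $h$ is bounded and satisfies \eqref{e:morrey} with $\gamma=\gamma(d,\beta,C)$. Proposition \ref{p:morrey} and \eqref{e:compensator} now give
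$$
\Var_x(A_t)\le2\Var_x(B_t)+2\E_x(A_t-B_t)^2\le c\,\E_xA_t .
$$
Suppose that $\E_xA_\infty=\infty$. The function $t\mapsto\E_xA_t$ is finite, continuous and non-decreasing, so there are $t_k\uparrow\infty$ with $\E_xA_{t_k}=k^2$. By \eqref{e:var}, $\sum_k\E_x(k^{-2}A_{t_k}-1)^2<\infty$. Hence $k^{-2}A_{t_k}\to1$ $\P_x$-a.s. For $t_k\le t\le t_{k+1}$ we have
$$
\frac{A_{t_k}}{(k+1)^2}\le\frac{A_t}{\E_xA_t}\le\frac{A_{t_{k+1}}}{k^2}.
$$
Thus $A_t/\E_xA_t\to1$, and in particular $A_\infty=\infty$, $\P_x$-a.s.
\end{proof}

\section{Proof of Theorem \ref{t:uniform}}\label{s:uniform}

Until the proof of part (b), $X$ satisfies the assumptions of part (a), and constants may depend on $d$, $M$ and $\eps$. The first lemma is the classical argument of Mineka \cite{M}; see \cite{SW} for its use with L\'evy processes.

\begin{lemma}\label{l:mineka}
For all $x\in\R^d$ and $t>0$, $\ \|\mu_t*(\delta_x-\delta_0)\|\le c\,(\oP(x)/t)^{1/2}$.
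\end{lemma}

\begin{proof}
Let $x\ne0$, $t_0=M\oP(x)$ and $\omega=\frac12(\delta_0+\delta_x)$. The measure $\varrho=\mu_{t_0}\wedge(\delta_{-x}*\mu_{t_0})$ has mass at least $\eps$, and $\varrho*\omega\le\mu_{t_0}$. Hence $\mu_{t_0}=\eps\,\varrho_1*\omega+(1-\eps)\varrho_2$ for some probability measures $\varrho_1,\varrho_2$. For $k\ge0$,
$$
\|\omega^{*k}*(\delta_x-\delta_0)\|=2^{1-k}\binom k{\lfloor k/2\rfloor}\le\frac2{\sqrt{k+1}}.
$$
Let $n=\lfloor t/t_0\rfloor$, and let $N$ be binomial with parameters $n$ and $\eps$. Expanding $\mu_{t_0}^{*n}$ shows that the norm in the lemma is at most $2\E[(N+1)^{-1/2}]$. Since $\E[(N+1)^{-1}]\le1/(\eps(n+1))\le t_0/(\eps t)$, the claim follows from Jensen's inequality.
\end{proof}

\begin{lemma}\label{l:late}
Let $1\le s\le T$ and let $f$ be a Borel function with $0\le f\le\1_{K_s}$. Then
$$
\int_T^\infty\big(P_tf(x)-P_tf(0)\big)^+dt\le c\,s\,(s/T)^{1/4},\qquad x\in\R^d .
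$$
\end{lemma}

\begin{proof}
If $d\ge3$, this follows from Proposition \ref{p:concentration}(b), because
$$
\int_T^\infty R_tf\,dt=\int_0^\infty e^{-u}\int_{Tu}^\infty P_tf\,dt\,du\ge(1-e^{-1})\int_T^\infty P_tf\,dt .
$$
Now let $X$ be symmetric, so that $P_tf=\mu_t*f$. It suffices to prove
\begin{equation}\label{e:second-order}
P_tf(x)-P_tf(0)\le c\,(s/t)^{3/2},\qquad t\ge s .
\end{equation}
Let $\rho_0=\1_{K_s}/|K_s|$ and $\rho=\rho_0*\rho_0$. Then $\rho$ is a probability density supported in $K_{4s}$. By Lemma \ref{l:mineka} and Proposition \ref{p:concentration}(a), each of the quantities
\begin{equation}\label{e:three}
\sup_{y\in K_{4s}}\|\mu_{t/3}*(\delta_0-\delta_y)\|,\qquad\|\mu_{t/3}*(\delta_0-\rho)\|,\qquad\|\mu_{t/3}*\1_{K_s}\|_\infty
\end{equation}
is at most $\zeta:=c_1(s/t)^{1/2}$. Put $q=\mu_t*(2\rho-\rho*\rho)$. Splitting $\mu_t$ into three equal convolution factors, we find that everywhere
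\begin{equation}\label{e:smoothing}
|P_tf-q*f|=|\mu_t*(\delta_0-\rho)*(\delta_0-\rho)*f|\le\zeta^3 .
\end{equation}
The function $q$ is continuous and even. Its Fourier transform $e^{-t\psi}\widehat\rho_0^{\,2}(2-\widehat\rho_0^{\,2})$ is non-negative and integrable, so $q\le q(0)$. For $y\in K_s$, again by \eqref{e:three},
$$
2\big(q(0)-q(y)\big)=\big[(\delta_0-\delta_y)*(\delta_0-\delta_{-y})*q\big](0)\le3\zeta^2\|\mu_{t/3}*\rho_0\|_\infty\le\frac{3\zeta^3}{|K_s|}.
$$
Consequently
$$
q*f(x)-q*f(0)\le\int f(y)\big(q(0)-q(y)\big)\,dy\le\tfrac32\zeta^3 .
$$
Together with \eqref{e:smoothing} this gives \eqref{e:second-order}.
\end{proof}

\begin{lemma}\label{l:compare}
If $g$ is a Borel function with $0\le g\le1/\oP$, then
$$
\int_0^\infty\big(P_tg(x)-P_tg(0)\big)^+dt\le c,\qquad x\in\R^d .
$$
\end{lemma}

\begin{proof}
Fix $x$ and let $u=\oP(x)$. First consider $s\ge1$ and $0\le f\le\1_{K_s}$. Put $\ell=(s/u)\vee(u/s)$ and $T=s\ell^{1/3}$.

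If $u\le4s$, then $u\le16s/\ell$, and Lemma \ref{l:mineka} gives
$$
\int_0^T|P_tf(x)-P_tf(0)|\,dt\le c_1\sqrt{uT}\le4c_1s\ell^{-1/3}.
$$
If $u>4s$, then $u=\Phi(x)$. By \eqref{e:triangle}, $x+z\in K_s$ then implies $\Phi(z)\ge u/4$. So Lemma \ref{l:gauge}(b) gives
$$
\int_0^TP_tf(x)\,dt\le c_2T^2/u=c_2s\ell^{-1/3}.
$$
Adding the bound of Lemma \ref{l:late}, we obtain in both cases
\begin{equation}\label{e:one-scale}
\int_0^\infty\big(P_tf(x)-P_tf(0)\big)^+dt\le c_3\,s\,\Big(\frac su\wedge\frac us\Big)^{1/12}.
\end{equation}
Now write $g=\sum_{k\ge0}2^{1-k}f_k$, where $f_k=2^{k-1}g\,\1_{\{2^{k-1}<\oP\le2^k\}}\le\1_{K_{2^k}}$. By \eqref{e:one-scale}, the integral in the lemma is at most $2c_3\sum_{k\ge0}\big((2^k/u)\wedge(u/2^k)\big)^{1/12}$, which is bounded in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
(a) Fix $x$. By \eqref{e:triangle}, $\oP(z)\le4\oP(x)\oP(x+z)$. Lemma \ref{l:rate} therefore gives $h(x+z)\le c_1\oP(x)/\oP(z)$ for all $z$. Applying Lemma \ref{l:compare} to $g=h(x+\cdot)/(c_1\oP(x))$ at the point $y-x$ proves \eqref{e:compare}.

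In view of \eqref{e:compare}, it remains to show that $\E_xA_\infty=\infty$ forces $A_\infty=\infty$ $\P_x$-a.s. Let $v_t=\E_xA_t\to\infty$. By the Markov property and \eqref{e:compare},
$$
\E_xB_t^2=2\,\E_x\int_0^th(X_r)\,\E_{X_r}[B_{t-r}]\,dr\le2v_t\big(v_t+c\oP(x)\big).
$$
By \eqref{e:compensator}, $\E_xA_t^2\le4v_t^2+O(v_t)$. The Paley--Zygmund inequality gives
$$
\liminf_{t\to\infty}\P_x(A_t\ge v_t/2)\ge1/16,
$$
so $\P_x(A_\infty=\infty)\ge1/16$. Since every $A_n$ is a.s.\ finite, this event agrees a.s.\ with
$$
\bigcap_{n\ge1}\Big\{\sum_{s>n}F(X_{s-},X_s)=\infty\Big\}.
$$
The latter is invariant under finite permutations of the i.i.d.\ pieces $(X_{k+s}-X_k)_{0\le s\le1}$, $k\ge0$. By the Hewitt--Savage law it has probability one.

\smallskip
(b) Let $x\ne0$, $s=\oP(x)$ and $t=Ms$. In the first two cases $X$ is symmetric and $K_s$ is a ball centered at $0$ that contains $x$. So $K_{64s}\supset8K_s\supset\{y:|y|\le8|x|\}$. By Proposition \ref{p:concentration}(a) we can choose $M=M(d)$ such that
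\begin{equation}\label{e:escape}
\mu_r(\{y:|y|>8|x|\})\ge1/2,\qquad r\ge t/2 .
\end{equation}
If $d=1$ and $X$ is unimodal, the mass of $\mu_t\wedge(\delta_x*\mu_t)$ is at least $\mu_t(\{|y|>|x|/2\})\ge1/2$.

Let $d\ge2$ and let $X$ be isotropic. Then $\mu_t=\mu_{t/2}*\mu_{t/2}$ is a mixture of the laws of $Y=aU+bV$, $a\ge b\ge0$, where $U$ and $V$ are independent and uniform on the unit sphere. By \eqref{e:escape}, the pairs with $b>8|x|$ carry weight at least $1/4$. Fix such a pair. We have $|Y|^2=a^2+b^2+2ab\,U\cdot V$, and the density of $U\cdot V$ is a constant multiple of $(1-w^2)^{(d-3)/2}$. On $[a,a+b/2]$ the function
$$
w(r)=\frac{r^2-a^2-b^2}{2ab}
$$
satisfies $|w|\le1/2$ and $w'\ge1/b$. Hence $|Y|$ has density at least $c_2/b$ on this interval. By isotropy, $Y$ has density at least $c_3/(a^{d-1}b)$ on $\{a\le|y|\le a+b/2\}$. Since $|x|<b/8$, the densities of both $Y$ and $Y+x$ obey this lower bound on the shell $\{a+b/8\le|y|\le a+3b/8\}$, whose volume is at least $c_4a^{d-1}b$. The constants depend only on $d$, and the coupling condition holds with $\eps=c_3c_4/4$.

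Finally, if $X$ is strictly $\alpha$-stable, then $\psi^*(\xi)\asymp|\xi|^\alpha$ and $\Phi(x)\asymp|x|^\alpha$. By scaling, $\|\mu_t*(\delta_x-\delta_0)\|=\|\mu_1*(\delta_{x'}-\delta_0)\|$, where $|x'|=t^{-1/\alpha}|x|\le c(\psi)M^{-1/\alpha}$. If $\mu_1$ has a density, this norm is at most $1$ for large $M$, by continuity of translations in $L^1$. We may then take $\eps=1/2$.
\end{proof}

\section{Proof of Theorem \ref{t:examples}}\label{s:examples}

As in the examples of \cite{SV,VW}, the function $F$ is carried by sets that are seldom visited. In those examples $F$ violates the Fuchsian condition. Here the condition holds, and the effect comes from lattice structure of the process at a sparse sequence of scales. The assertions do not depend on the unit of time, so we do not normalize $\psi$.

Let $Z$ be the isotropic $\frac12$-stable process started at $0$. Let $S$ be a compound Poisson process on $\Z^d$, started at $0$, with jump rate one. We assume that its jump law is invariant under permutations and sign changes of the coordinates. Let $S^1,S^2,\dots$ be independent copies of $S$, independent of $Z$. Under $\P_0$ our process is
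\begin{equation}\label{e:process}
X_t=Z_t+\sum_{n\ge1}a_nS^n_{\lambda_nt},\qquad1\le a_1<a_2<\cdots,\quad\sum_n\lambda_n<\infty .
\end{equation}
Write $Q_r=[-r,r]^d$ and $G(E)=\int_0^\infty\mu_t(E)\,dt$, and let $e_1,\dots,e_d$ be the standard basis. Let $\Gamma$ be the symmetric set of pairs $(x,y)$ such that $y-x$ lies on a coordinate axis, $|y-x|\ge1$, and $x,y\in Q_{4|y-x|}$.

\begin{lemma}\label{l:family}
The process \eqref{e:process} is symmetric and transient, and has smooth, strictly positive transition densities. Moreover:
\begin{itemize}
\item[(a)] If $0\le F\le\1_\Gamma$, then $F$ satisfies \eqref{e:fuchsian} for every $\beta>1$. Each of the statements $\E_xA_\infty<\infty$ and $\P_x(A_\infty<\infty)=1$ holds either for all $x$ or for none.
\item[(b)] There is a function $\eta$, depending only on $d$, with $\eta(a)\to0$ as $a\to\infty$ and the following property. For every bounded Borel set $E$ and every $a>0$ there is $y\in Q_a$ with $G(y+E)\le\eta(a)|E|$.
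\end{itemize}
\end{lemma}

\begin{proof}
The density $p_t$ of $\mu_t$ is the convolution of the density $p^Z_t$ of $Z_t$ with a probability measure. So it is smooth and strictly positive, and $p_t\le c_1t^{-2d}$ with $c_1=c_1(d)$. This implies transience.

(a) Let $(x,y)\in\Gamma$ and $z=y-x$. By the symmetries of $X$, the convex set $K_{\Phi(z)}$ contains all the points $\pm|z|e_i$, and hence the cube $Q_{|z|/d}$. By \eqref{e:triangle}, $\Phi(x)\vee\Phi(y)\le c_2\Phi(z)$. Also $\Phi(z)\ge\Phi(e_1)>0$. This gives \eqref{e:fuchsian}.

Since $p_1^Z(w)\asymp(1+|w|)^{-d-1/2}$, for each $x$ the ratio $p_1(w-x)/p_1(w)$ is bounded above and away from zero as a function of $w$. Also $\E_xA_1\le\nu(\{|z|\ge1\})<\infty$. The second claim follows from the Markov property at time one.

(b) The average of $\mu_t(y+E)$ over $y\in Q_a$ is at most $|E|\big((2a)^{-d}\wedge c_1t^{-2d}\big)$. So we can take $\eta(a)=\int_0^\infty\big((2a)^{-d}\wedge c_1t^{-2d}\big)\,dt$.
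\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
In each part we first specify $S$ and numbers $L_n\ge1$. We then set
$$
\lambda_1=1,\qquad\lambda_{n+1}=\frac{\lambda_n}{2L_n},\qquad T_n=\frac{L_n}{\lambda_n}\ge1 ,
$$
so that $\sum_{k>n}\lambda_k\le1/T_n$. The $a_n$ are chosen inductively. Given $a_1,\dots,a_{n-1}$, choose $r_n\ge1$ so that, with probability at least $1/2$, the process $Z_t+\sum_{k<n}a_kS^k_{\lambda_kt}$ stays in $Q_{r_n}$ for all $t\le T_n$. With probability at least $1/e$, none of the terms with $k>n$ jumps by time $T_n$. Hence, whatever the later choices, the event
$$
\Omega_n=\{X_t-a_nS^n_{\lambda_nt}\in Q_{r_n}\text{ for all }t\le T_n\}
$$
is independent of $S^n$ and satisfies $\P_0(\Omega_n)\ge1/6$. We then take $a_n$ larger than $r_n$ and all previous $a_k$, and large enough for the requirement stated below.

\smallskip
(a) Let $d\le2$ and let $S$ be the simple random walk in continuous time. It is recurrent, so we can choose $L_n$ with $\int_0^{L_n}\P(S_t=0)\,dt\ge n^2$. Restricting to $\Omega_n$, we get
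$$
G(Q_{r_n})\ge\frac{n^2}{6\lambda_n}.
$$
We require that $24\,\eta(a_n)|Q_{r_n}|<1/20$. Define
$$
q_n(y):=\P_0(X_t\in y+Q_{r_n}\text{ for some }t\ge1)=\int p_1(y+w)\,\P_w(X_t\in Q_{r_n}\text{ for some }t\ge0)\,dw .
$$
This function is continuous, and $q_n(0)\ge\P_0(\Omega_n)\,\P(S^n_{\lambda_n}=0)\ge1/(6e)>1/20$.

If $z\in y+Q_{r_n}$, then $y-z+Q_{r_n}$ contains the intersection of $Q_{r_n}$ with some closed orthant. By invariance under sign changes, $G(y-z+Q_{r_n})\ge G(Q_{r_n})/4$. The strong Markov property at the first entrance into $y+Q_{r_n}$ from time one on gives
\begin{equation}\label{e:hit}
G(y+Q_{r_n})\ge\frac{n^2}{24\lambda_n}\,q_n(y),\qquad y\in\R^d .
\end{equation}
By \eqref{e:hit}, Lemma \ref{l:family}(b) and the choice of $a_n$, we have $q_n(y)<1/(20n^2)$ for some $y\in Q_{a_n}$. By continuity there is $y_n\in Q_{a_n}$ with $q_n(y_n)=1/(20n^2)$. Put $E_n=y_n+Q_{r_n}\subset Q_{2a_n}$. Then \eqref{e:hit} gives $\lambda_nG(E_n)\ge1/480$.

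Let $F(x,y)=1$ if, for some $n$, $y-x\in\{\pm a_ne_1,\dots,\pm a_ne_d\}$ and at least one of $x,y$ lies in the interior $E_n^\circ$. Otherwise let $F(x,y)=0$. Then $F$ is symmetric and $F\le\1_\Gamma$. Since $h\ge\sum_n\lambda_n\1_{E_n^\circ}$ and $G$ is absolutely continuous,
$$
\E_0A_\infty\ge\sum_n\lambda_nG(E_n)=\infty .
$$
On the other hand $\sum_nq_n(y_n)<\infty$, so $\P_0$-a.s.\ only finitely many of the $E_n$ are visited after time one. These sets are bounded and $X$ is transient, so $X$ eventually stays outside $\bigcup_nE_n$. Before that time it makes only finitely many jumps of size at least one. Thus $A_\infty<\infty$ $\P_0$-a.s. Lemma \ref{l:family}(a) extends both conclusions to all starting points.

\smallskip
(b) Let the jump law of $S$ give mass $2^{-k}/(2d)$ to each of the points $\pm4^ke_i$, $k\ge1$, $1\le i\le d$. Let $L_n=2^n$. By subadditivity of $v\mapsto1\wedge v$,
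$$
\P(|S_t|>4^k)\le t\sum_{j\ge1}2^{-j}(1\wedge4^{j-k})\le3t\,2^{-k}.
$$
Call a jump of $S$ at time $t$ \emph{$k$-good} if it has size $4^k$, $t\le2^k$, and $|S_{t-}|\le4^k$. The expected number of $k$-good jumps is
\begin{equation}\label{e:good}
2^{-k}\int_0^{2^k}\P(|S_t|\le4^k)\,dt\ge\int_0^{1/3}(1-3v)\,dv=\frac16 .
\end{equation}
Let $V_n=Q_{r_n}+a_n(\Z^d\cap Q_{2\cdot4^n})$. Its volume is at most $(2r_n)^d(4^{n+1}+1)^d$, which does not involve $a_n$. So we can require that $\eta(a_n)|V_n|\le2^{-n}$. Once all parameters are fixed, Lemma \ref{l:family}(b) provides $y_n\in Q_{a_n}$ with $G(y_n+V_n)\le2^{-n}$. Put
$$
E=\bigcup_{n\ge1}(y_n+V_n),\qquad F=\1_{\Gamma\cap(E\times E)} .
$$
Then $\E_0A_\infty\le\nu(\{|z|\ge1\})\,G(E)<\infty$. By Lemma \ref{l:family}(a), $\E_xA_\infty<\infty$ for all $x$.

Now consider the path $y_n+X$ on the event $\Omega_n$. Independent terms in \eqref{e:process} a.s.\ have no common jumps. So for $k\le n$, every $k$-good jump of $S^n$ produces a jump of this path of size $4^ka_n$ along a coordinate axis. Both of its endpoints lie in $y_n+V_n$, and their coordinates are bounded in modulus by $a_n+r_n+2\cdot4^ka_n\le4\cdot4^ka_n$. Such a jump contributes $1$ to $A_\infty$. By \eqref{e:good} and independence, $\E_{y_n}A_\infty\ge n/36$.
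\end{proof}

\section{Proof of Corollary \ref{c:entropy}}\label{s:entropy}

In this section $A$, $h$ and $B$ are the objects associated with $F^2$. By Lemma \ref{l:rate}, $F$ and $h$ are bounded, so $L$ is a strictly positive martingale. We have
$$
\log L_t=N_t-\int_0^tg(X_s)\,ds,\qquad g(x):=\int\big(F-\log(1+F)\big)(x,x+z)\,\nu(dz),
$$
where $N$ is the compensated sum of the jumps $\log(1+F(X_{s-},X_s))$. Since $F$ is bounded and $\inf F>-1$, we have $g\asymp h$ and $\langle N\rangle\asymp B$, with constants depending only on the bounds for $F$. The relative entropy is the increasing limit of the relative entropies over finite time intervals. Hence
\begin{equation}\label{e:entropy}
\HH(\P_x;\wt\P_x)=\lim_{t\to\infty}\E_x[-\log L_t]=\E_x\int_0^\infty g(X_s)\,ds\asymp\E_xA_\infty .
\end{equation}

Suppose that $A_\infty=\infty$ $\P_x$-a.s. Stopping when $B$ reaches the level $n$ shows that $A_\infty<\infty$ a.s.\ on $\{B_\infty<n\}$. Thus $B_\infty=\infty$ a.s. The strong law for square integrable martingales gives $N_t/B_t\to0$. Therefore $L_t\to0$ $\P_x$-a.s., which means that $\wt\P_x\perp\P_x$.

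Consequently, if $\wt\P_x$ and $\P_x$ are not singular, then $\P_x(A_\infty<\infty)>0$. The two assertions now follow from \eqref{e:entropy} together with Theorem \ref{t:main} and Theorem \ref{t:uniform}(a), respectively. \qed

\end{document}
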